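\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{\bf How many codewords can two perfect codes share?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The intersection problem of Etzion and Vardy asks for the possible sizes of
the intersection of two binary perfect codes of length $n=2^m-1$. Such a size
is even, and at most $M=2^n/(n+1)$. All even values up to $2M/(n+1)$ were
known to occur. It is shown here that, for $m\ge9$, all even values up to
$(1-s2^{2-s})M$ occur, where $s=2^{\lfloor m/2\rfloor}$. The problem is thus
solved asymptotically: parity is the only obstruction outside a vanishing
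fraction of the range, and there are $(\frac12-o(1))M$ intersection numbers.
Multiples of higher powers of two are realized still closer to $M$. The proof
transfers to perfect codes a sumset argument that was introduced for the
weights of Hamming and Reed--Muller codes.
\end{abstract}

\section{Introduction}

In 1998 Etzion and Vardy \cite{EV} asked which integers can be written as
$|C\cap C'|$, with $C$ and $C'$ binary perfect single-error-correcting codes
of length $n=2^m-1$. Each of these codes has $M=2^n/(n+1)$ words. Etzion and
Vardy showed that the smallest nonzero intersection number is $2$, that the
largest one for distinct codes is $M-2^{(n-1)/2}$, and that switching
produces multiples of $2^{(n-1)/2}$ in between. The linear case was settled
by Bar-Yahalom and Etzion \cite{BE}. Avgustinovich, Heden and Solov'eva
realized a large family of products $2k_1k_2$ in \cite{AHS1}, and then every
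even integer up to $2M/(n+1)$ in \cite{AHS2}. Further values, and gaps near
the top of the range, can be found in \cite{HSM,Po}. To our knowledge the
interval of \cite{AHS2} is the longest run of consecutive even values
obtained so far. It covers a fraction of the range that tends to zero.

We prove that the intersection numbers fill a fraction of the even integers
in $[0,M]$ that tends to one. For $m\ge 9$, every even integer $\eta$ with
$$0\le \eta\le \left(1-s2^{2-s}\right)M,\qquad s=2^{\lfloor m/2\rfloor},$$
is an intersection number. For $n=1023$, for instance, the undecided
proportion is at most $2^{-25}$. We do not determine the intersection numbers
in the remaining top interval, although we exhibit many of them.

The plan comes from the appendices of Shi, Li, Neri and Sol\'e \cite{SLNS}.
There the weights of Hamming and Reed--Muller codes are found without any
weight enumerator. Weights of independent blocks add up, so that the spectrum
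contains a sum of smaller spectra, and Euclidean division shows that this sum
is an interval. The same method has since been applied to other Reed--Muller
codes \cite{CS,LW}. We apply it to intersections. The blocks are now parts of
a perfect code that can be replaced independently of each other.

The obvious blocks only give multiples of $2^{(n+1)/4}$. Steps of size $2$
are available, as in \cite{AHS1,AHS2}, from two families of switchable sets
that meet in pairs of complementary words. But two codes built entirely from
such families have few words in common. Our main point is to produce these
small steps in two codes that are almost equal. We arrange the coordinates in
a grid, and alter one copy of the Hamming code along the rows and another
copy along the columns. Each alteration affects a tiny part of the code, yet
the two together link all the coordinates. The replacements themselves are
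classical, and are due to Vasil'ev \cite{V} and Phelps \cite{Ph}; see also
\cite{AS,K}.

Section 2 fixes the notation. Section 3 recalls the known restrictions on
intersection numbers, and Section 4 contains the constructions. Sections 5
and 6 give asymptotic and numerical consequences. Section 7 lists what
remains open. An appendix proves the result of \cite{AHS2} in our notation,
so that the paper is self-contained.

\section{Definitions and Notation}

\subsection{Perfect codes}
Throughout, $m\ge4$, $N=2^m$ and $n=N-1$. The coordinates of $\F_2^N$ are
indexed by the elements of $\F_2^m$, and $e_i$ is the unit vector at $i$. Two
words are {\bf neighbours} if they differ in exactly one coordinate. Let $E$
be the space of words of even weight.

By a {\bf code} we mean a set $C\subseteq E$ such that every word of odd
weight has exactly one neighbour in $C$. Appending a parity bit is a
bijection $\F_2^n\to E$, which carries the perfect codes of length $n$ onto
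the codes in this sense and preserves the size of intersections. A code has
$M=2^{N-1}/N$ words, no two of which are at distance $2$. The {\bf syndrome}
of a word $x$ is $\sigma(x)=\sum_i x_i\,i\in\F_2^m$, and the extended
{\bf Hamming code} is
$$H=\{x\in E\mid \sigma(x)=0\}.$$

Two sets $X,Y\subseteq E$ are {\bf interchangeable}, written $X\sim Y$, if
every word of odd weight has as many neighbours in $X$ as in $Y$. If $X$ is
contained in a code $C$ and $Y\sim X$, then $(C\setminus X)\cup Y$ is again a
code.

\subsection{Cubes and components}
Let $\MM$ be a perfect matching of the $N$ coordinates. We identify each edge
with a word of weight $2$. Let $L(\MM)$ be the span of the edges, of
dimension $N/2$, and let $L^0(\MM)$ be the hyperplane of sums of an even
number of edges. An {\bf $\MM$-cube} is a coset of $L(\MM)$ in $E$. It
consists of two cosets of $L^0(\MM)$, called its {\bf halves}. To {\bf
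switch} a half is to replace it by the other one. For $a\in\F_2^m$ nonzero,
$\MM_a$ is the matching with edges $\{i,i+a\}$.

Let $U$ be a nonzero subspace of $\F_2^m$, and call its cosets {\bf blocks}.
Let $P_U$ be the space of words that have even weight on every block. The
{\bf component} of $U$ is the subspace $X_U=H\cap P_U$. Note that
$X_{\langle a\rangle}=L^0(\MM_a)$, and that $U\subseteq U'$ implies
$X_U\subseteq X_{U'}$. The syndrome maps $P_U$ onto $U$. Hence, if there are
$k=N/|U|$ blocks,
\begin{equation}\label{size}
|X_U|=\frac{2^{N-k}}{|U|}=\eps(k)M,\qquad\mbox{where }\ \eps(k)=k2^{1-k}.
\end{equation}
The function $\eps$ is decreasing for $k\ge2$. The following facts are the
basis of the constructions in \cite{V,Ph}.

\begin{lemma}\label{switch}
\begin{enumerate}
\item[(1)] The two halves of a cube are interchangeable.
\item[(2)] If a permutation $\pi$ of the coordinates maps every block of $U$
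to itself, then $\pi(X_U)\sim X_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\{i,i'\}$ be an edge and $y$ a word of odd weight. Then $y+e_i$ lies
in one half if and only if $y+e_{i'}$ lies in the other.

(2) A word $y$ has a neighbour in $P_U$ only if it has odd weight on exactly
one block $B$. In that case $\sigma(y)\in B$, and $y+e_{\sigma(y)}$ is its
only neighbour in $X_U$. The set of such words $y$ is invariant under $\pi$.
\end{proof}

\subsection{Combinatorial functions}
The {\bf spectrum} of a subset $X$ of a code is
$$J(X)=\{\,|Y\cap Y'| \mid Y\sim X,\ Y'\sim X\}.$$
It does not change when $X$ is translated by a word of $E$. The set of {\bf
intersection numbers} is $\I(n)=J(H)$, and $\nu(n)$ is its cardinality. We
write $F(n)$ for the smallest even integer $V\ge0$ such that $\I(n)$ contains
every even integer in $[0,M-V]$. For sets of integers, $A+B$ is the set of
sums $a+b$ with $a\in A$ and $b\in B$.

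\section{Upper bounds}

Both restrictions below are known \cite{EV}. We include a short proof.

\begin{proposition}\label{upper}
Every element of $\I(n)$ is even, and every element other than $M$ is at most
$M-2^{(n-1)/2}$. Thus $\nu(n)\le M/2+1$ and $F(n)\ge2^{(n-1)/2}$.
\end{proposition}

\begin{proof}
Summation over neighbours multiplies a character of weight $w$ by $N-2w$. It
maps the indicator $1_C$ of a code to the indicator of the words of odd
weight, which involves only the characters of weights $0$ and $N$. So $1_C$
involves only the weights $0$, $N/2$ and $N$, and its coefficients at weights
$0$ and $N$ do not depend on $C$. These weights are even. Therefore $C$ is
closed under complementation, and $|C\cap C'|$ is even.

If $C\ne C'$, then $1_C-1_{C'}$ is a nonzero real multilinear polynomial of
degree $N/2$ in the $N$ variables $(-1)^{x_i}$. Such a polynomial is nonzero
at $2^{N/2}$ points at least. Hence $2(M-|C\cap C'|)\ge2^{N/2}$.
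\end{proof}

\section{Lower bounds}

\subsection{Sums of spectra}
The next lemma plays the role of the sumset inclusions of \cite{SLNS}.

\begin{lemma}\label{sum}
Let $C,C'$ be codes, and let $W\subseteq C\cap C'$ be the disjoint union of
$X_1,\dots,X_r$. Then
$$\I(n)\supseteq\{|C\cap C'|-|W|\}+J(X_1)+\dots+J(X_r).$$
\end{lemma}

\begin{proof}
Take $Y_i\sim X_i$ and $Y_i'\sim X_i$. Replacing each $X_i$ by $Y_i$ in $C$,
and by $Y_i'$ in $C'$, gives two codes. Let $\Omega_i$ be the set of
neighbours of $X_i$. These sets are disjoint. A word of $Y_i\cup Y_i'$ has
all its neighbours in $\Omega_i$, whereas a word of $(C\cup C')\setminus W$
has none in any $\Omega_i$. The intersection of the new codes is therefore
the disjoint union of $(C\cap C')\setminus W$ and the sets $Y_i\cap Y_i'$.
\end{proof}

\subsection{Large steps}

\begin{lemma}\label{large}
Let $a,b\in\F_2^m$ be linearly independent, and let $U=\langle a,b\rangle$.
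\begin{enumerate}
\item[(1)] $J(X_{\langle a\rangle})$ contains $0$ and $2^{N/2-1}$.
\item[(2)] $J(X_U)$ contains every multiple of $2^{N/4}$ in $[0,2^{N/2-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{switch}(1).

For part (2), note that $X_{\langle a\rangle}\cap X_{\langle b\rangle}$
consists of the $2^{N/4}$ words that are constant on every block of $U$. The
sum $X_{\langle a\rangle}+X_{\langle b\rangle}$ thus has $2^{3N/4-2}$ words,
and equals $X_U$ by \eqref{size}. So $X_U$ splits into $2^{N/4-1}$ cosets of
$X_{\langle a\rangle}$, and also into $2^{N/4-1}$ cosets of
$X_{\langle b\rangle}$, and two cosets of different kinds share $2^{N/4}$
words.

Form $Y$ by keeping one coset of the first kind and switching the others.
Form $Y'$ by keeping $j$ cosets of the second kind and switching the others,
where $0\le j\le 2^{N/4-1}$. The new words of $Y$ have syndrome $a$, the new
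words of $Y'$ have syndrome $b$, and the words that were kept have syndrome
$0$. Hence $|Y\cap Y'|=j2^{N/4}$.
\end{proof}

\subsection{Small steps}
Let $s,t\ge8$ be powers of two with $st\le N$, and put $g=N/(st)$. Choose
subspaces $K,R$ of $\F_2^m$ with
$$|K|=t,\qquad |R|=s,\qquad K\cap R=\{0\}.$$
The cosets of $K$, $R$ and $K+R$ are called {\bf rows}, {\bf columns} and
{\bf grids}. There are $g$ grids, each made of $s$ rows and $t$ columns. The
main case is $g=1$. A word of $P_K\cap P_R$ has its syndrome in $K\cap R$,
and so lies in $H$. Counting binary matrices with even row and column sums
gives
\begin{equation}\label{both}
X_K\cap X_R=P_K\cap P_R,\qquad |X_K\cap X_R|=2^{g(s-1)(t-1)}.
\end{equation}

\begin{lemma}\label{match}
There are a perfect matching $\MM_1$ with every edge inside a row, and a
perfect matching $\MM_2$ with every edge inside a column, such that
\begin{enumerate}
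\item[(1)] $\MM_1\cup\MM_2$ forms a single cycle on each grid;
\item[(2)] some sum $v$ of three edges of $\MM_1$ lies in $X_K\cap X_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each grid, number the rows from $1$ to $s$ and the columns from $1$ to
$t$. Let $\MM_1$ pair the columns as $\{1,2\},\{3,4\},\dots,\{t-1,t\}$ in row
$1$, and as $\{2,3\},\{4,5\},\dots,\{t,1\}$ in row $2$. In row $3$ take any
pairing that contains $\{1,3\}$, and in the other rows take any pairing. The
edges $\{1,2\}$, $\{2,3\}$, $\{1,3\}$ in rows $1$, $2$, $3$ of one grid add
up to a word of $P_K\cap P_R$. By \eqref{both} this proves (2).

For any $\MM_2$, the graph $\MM_1\cup\MM_2$ is a disjoint union of cycles,
each inside a grid. Choose $\MM_2$ so that the number of cycles is smallest.
Suppose that two edges $\{i,j\}$ and $\{k,l\}$ of $\MM_2$ lie in the same
column but in different cycles. Replacing them by $\{i,k\}$ and $\{j,l\}$
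would merge these cycles, which is impossible. So every column lies in one
cycle. Consecutive columns of a grid are joined by an edge of $\MM_1$, and
(1) follows.
\end{proof}

Fix such matchings, and write $L_i=L(\MM_i)$ and $L_i^0=L^0(\MM_i)$. By part
(1), the space $D=L_1\cap L_2$ consists of the $2^g$ words that are constant
on every grid. Each grid contains $st/2$ edges of either matching, and this
number is even. Hence
\begin{equation}\label{D}
D\subseteq L_1^0\cap L_2^0,\qquad D\subseteq X_K\cap X_R .
\end{equation}
The space $L_1+L_2$ has dimension $N-g$ and is contained in $P_{K+R}$, which
has the same dimension. Hence
\begin{equation}\label{span}
L_1+L_2=P_{K+R}\supseteq P_K+P_R.
\end{equation}

\begin{proposition}\label{small}
There are codes $C'$ and $C_j$, for $0\le j\le 2^{N/4}$, all containing
$H\setminus(X_K\cup X_R)$, such that $2^g$ divides $|C_0\cap C'|$ and
$$|C_j\cap C'|=|C_0\cap C'|+2^gj.$$
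\end{proposition}

\begin{proof}
\underline{Step 1: two families of codes.} Take $a\in K$ nonzero. Some
permutation $\pi$ that maps every row to itself carries $\MM_a$ to $\MM_1$.
By Lemma \ref{switch}(2) we have $\pi(X_K)\sim X_K$. The subspace $\pi(X_K)$
contains $L_1^0$, and contains no edge of $\MM_1$. It therefore consists of
one half of each $\MM_1$-cube in the subspace
$$S_1=\pi(X_K)+L_1\subseteq P_K,\qquad |S_1|=2|X_K|.$$
By Lemma \ref{switch}(1), any set $Y_1$ formed by one half of each of these
cubes gives a code
$$C=(H\setminus X_K)\cup Y_1.$$
In the same way there is a subspace $S_2$, with $L_2\subseteq S_2\subseteq
P_R$, such that any set $Y_2$ formed by one half of each $\MM_2$-cube in
$S_2$ gives a code
$$C'=(H\setminus X_R)\cup Y_2.$$
Both unions are disjoint. By \eqref{D}, both codes are invariant under
translation by $D$. So $2^g$ divides $|C\cap C'|$.

\smallskip
\underline{Step 2: the choice of $Y_2$.} By \eqref{span}, every $\MM_2$-cube
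in $S_2$ meets $L_1$ in a coset of $D$. By \eqref{D}, this coset lies in one
half of the cube. In the cube $L_2$ choose the half $L_2^0$. In every other
cube choose the half that is disjoint from $L_1$. Then
\begin{equation}\label{Y2}
Y_2\cap L_1=D,\qquad Y_2+L_2^0=Y_2.
\end{equation}
This fixes $C'$ for the rest of the proof.

\smallskip
\underline{Step 3: the effect of one switch in $Y_1$.} Call an $\MM_1$-cube
$Z\subseteq S_1$ {\bf good} if $Z=L_1+w$ for some $w\in L_2^0$. We claim that
the two halves of a good cube meet $C'$ in sets whose sizes differ by exactly
$2^g$.

The word $v$ of Lemma \ref{match} lies in $L_1\setminus L_1^0$ and in $X_R$.
Translation by $v$ thus exchanges the halves of $Z$ and preserves
$H\setminus X_R$. So the halves contain equally many words of
$H\setminus X_R$. On the other hand, \eqref{Y2} gives
$$Z\cap Y_2=(L_1\cap Y_2)+w=D+w.$$
This set has $2^g$ words, and by \eqref{D} it lies in a single half of $Z$.
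The claim follows.

\smallskip
\underline{Step 4: the number of good cubes.} The good cubes partition the
subspace $S_1\cap(L_1+L_2^0)$. As $S_1\subseteq L_1+L_2$, this subspace has
index at most $2$ in $S_1$. By \eqref{size}, the number of good cubes is at
least
$$\frac{|X_K|}{2^{N/2}}=2^{N/2-N/t-\log_2t}\ge2^{N/4},$$
because $N/t\le N/8$ and $\log_2t\le t\le N/8$.

\smallskip
To define $C_0$, choose in each good cube the half that has fewer words in
$C'$, and in each other cube an arbitrary half. Let $C_j$ be obtained from
$C_0$ by switching in $j$ good cubes. Step 3 completes the proof.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{interval}
Let $s,t\ge8$ be powers of two with $st\le N$, and let $g=N/(st)$. Then
$\I(n)$ contains every multiple $\eta$ of $2^g$ such that
$$\big(\eps(gs)+\eps(gt/2)\big)M\le\eta\le\big(1-\eps(gs)-\eps(gt)\big)M.$$
\end{theorem}

\begin{proof}
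We keep the notation above. Take nonzero $a\in K$ and $b\in R$, and put
$$U=\langle a,b\rangle,\qquad K'=K+\langle b\rangle,\qquad
R'=R+\langle a\rangle,\qquad W=H\setminus(X_K\cup X_{R'}).$$
Since $X_R\subseteq X_{R'}$, all the codes of Proposition \ref{small} contain
$W$. Since $X_{\langle a\rangle}\subseteq X_K\cap X_{R'}$, the set $W$ is a
union of cosets of $X_{\langle a\rangle}$.

The subspaces $K'$ and $R'$ have $gs/2\ge4$ and $gt/2\ge4$ blocks. By
\eqref{size}, $X_{K'}$ and $X_{R'}$ are proper subgroups of $H$, so some
$h\in H$ lies in neither. Both subgroups contain $X_U$. Hence the coset
$h+X_U$ avoids both, and lies in $W$. Thus $W$ is the disjoint union of
$h+X_U$ and of $(|W|-|X_U|)/2^{N/2-1}$ cosets of $X_{\langle a\rangle}$. By
Lemma \ref{large} and Euclidean division by $2^{N/2-1}$, the sum of the
spectra of these pieces contains every multiple of $2^{N/4}$ in
$[0,|W|-|X_U|]$.

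Put $\eta_0=|C_0\cap C'|-|W|$, which is a multiple of $2^g$. Lemma \ref{sum},
applied to $C_j$ and $C'$, shows that
$$\eta_0+2^gj+2^{N/4}i\in\I(n)\quad\mbox{whenever}\quad 0\le j\le2^{N/4},
\quad 0\le2^{N/4}i\le|W|-|X_U|.$$
We have $g\le N/4$. By Euclidean division by $2^{N/4}$, these numbers include
every multiple of $2^g$ between $\eta_0$ and $\eta_0+|W|-|X_U|$.

It remains to estimate the endpoints. For the lower one,
$$\eta_0\le M-|W|\le|X_K|+|X_{R'}|=\big(\eps(gs)+\eps(gt/2)\big)M.$$
For the upper one, $C_0\cap C'$ contains $H\setminus(X_K\cup X_R)$, so that
$$\eta_0+|W|-|X_U|\ge M-|X_K|-|X_R|+|X_K\cap X_R|-|X_U|.$$
By \eqref{both}, $|X_K\cap X_R|\ge2^{49N/64}>2^{3N/4-2}=|X_U|$. Finally
$|X_K|=\eps(gs)M$ and $|X_R|=\eps(gt)M$.
\end{proof}

For $m\ge9$ this interval overlaps the one of \cite{AHS2}.

\begin{theorem}\label{main}
Let $m\ge9$.
\begin{enumerate}
\item[(1)] With $s=2^{\lfloor m/2\rfloor}$ and $t=2^{\lceil m/2\rceil}$, the
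set $\I(n)$ contains every even integer in $[0,(1-\eps(s)-\eps(t))M]$. In
particular it contains every even integer in $[0,(1-s2^{2-s})M]$.
\item[(2)] For all $s,t,g$ as in Theorem \ref{interval}, the set $\I(n)$
contains every multiple of $2^g$ in $[0,(1-\eps(gs)-\eps(gt))M]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here $g=1$. Let $k=\min(s,t/2)$, so that $k\ge16$ and $N\le4k^2$. Since
$8k^3\le2^k$,
$$\eps(s)+\eps(t/2)\le4k2^{-k}\le\frac1{2k^2}\le\frac2N.$$
Theorem \ref{ahs} of the Appendix gives the even integers up to $2M/N$, and
Theorem \ref{interval} gives the others.

(2) The lower endpoint in Theorem \ref{interval} is at most
$(\eps(8)+\eps(4))M=9M/16$. All even integers up to that point are covered by
part (1).
\end{proof}

\section{Asymptotics}

Parity alone determines the number of intersection numbers to first order.

\begin{corollary}
As $m\to\infty$,
$$\nu(n)=\frac{2^{n-1}}{n+1}\Big(1+O\big(\sqrt n\,2^{-\sqrt{n/2}}\big)\Big),
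\qquad 2^{(n-1)/2}\le F(n)\le 2^{\,n-\sqrt{n/2}}.$$
\end{corollary}

\begin{proof}
Combine Proposition \ref{upper} with Theorem \ref{main}(1), using
$\sqrt{n/2}\le s\le\sqrt N$. For the last inequality,
$F(n)\le s2^{2-s}M=(4s/N)2^{n-s}$, and $4s\le N$.
\end{proof}

Closer to $M$ it is more natural to look at the difference
$|C\setminus C'|=M-|C\cap C'|$. Smaller differences are reached at the cost
of a larger step.

\begin{corollary}
Let $m\ge9$, and let $t$ be a power of two with $8\le t\le\sqrt N$. Every
multiple of $2^{N/t^2}$ between $2^{N-N/t+1}/t$ and $M$ equals
$|C\setminus C'|$ for some codes $C,C'$.
\end{corollary}

\begin{proof}
Take $s=t$ in Theorem \ref{main}(2), and apply \eqref{size}.
\end{proof}

\section{Numerics}

Table 1 evaluates Theorems \ref{interval} and \ref{ahs} for
$s=2^{\lfloor m/2\rfloor}$ and $t=2^{\lceil m/2\rceil}$. Every even $\eta$
such that $\eta/M$ lies in a listed interval is an intersection number. From
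$n=511$ on, the last column gives the union of the two intervals.

\begin{center}
\small Table 1: ranges of $\eta/M$ in which all even values occur

\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $(s,t)$ & by \cite{AHS2} & this paper\\ \hline
$63$ & $(8,8)$ & $[0,2^{-5}]$ & $[9/16,\ 7/8]$\\ \hline
$127$ & $(8,16)$ & $[0,2^{-6}]$ & $[1/8,\ 1-2^{-4}-2^{-11}]$\\ \hline
$255$ & $(16,16)$ & $[0,2^{-7}]$ & $[2^{-4}+2^{-11},\ 1-2^{-10}]$\\ \hline
$511$ & $(16,32)$ & $[0,2^{-8}]$ & $[0,\ 1-2^{-11}-2^{-26}]$\\ \hline
$1023$ & $(32,32)$ & $[0,2^{-9}]$ & $[0,\ 1-2^{-25}]$\\ \hline
$2047$ & $(32,64)$ & $[0,2^{-10}]$ & $[0,\ 1-2^{-26}-2^{-57}]$\\ \hline
$4095$ & $(64,64)$ & $[0,2^{-11}]$ & $[0,\ 1-2^{-56}]$\\ \hline
\end{tabular}
\end{center}

\section{Conclusion and open problems}

We have answered the question of Etzion and Vardy for all values except those
in a top interval of relative length $O(\sqrt n\,2^{-\sqrt{n/2}})$. Below that
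interval, an integer is an intersection number if and only if it is even.
Inside it there are true gaps, by Proposition \ref{upper}, and the exact
answer remains open.

The main remaining problem is the growth of $F(n)$. Is $F(n)=2^{n-o(n)}$? A
first case is to find the smallest value of $|C\setminus C'|$ that is
congruent to $2$ modulo $4$. In our construction the square root comes from
the need for rows and columns to connect all $N$ coordinates. The lengths
$15\le n\le255$ are only partly covered here. It would also be of interest to
treat perfect codes over larger alphabets, where the parity argument of
Section 3 does not apply.

\section{Appendix: small intersection numbers}

The following theorem is due to Avgustinovich, Heden and Solov'eva
\cite{AHS2}.

\begin{theorem}\label{ahs}
For $m\ge4$, the set $\I(n)$ contains every even integer in $[0,2M/N]$.
\end{theorem}

\begin{proof}
Let $\MM$ be a perfect matching, and let $\ell$ be a bijection from its edges
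to $\F_2^{m-1}$. Let $S(\MM,\ell)$ be the space of words $x\in E$ for which
the labels of the edges where $x$ has odd weight add up to zero. After a
permutation of the coordinates, this space is $H+L(\MM_a)$. It thus consists
of $Q=2^{N/2-m}$ cubes, and any choice of one half from each cube is a code.

Let now $\MM_1\cup\MM_2$ be a single cycle through all the coordinates, and
put $L_i=L(\MM_i)$ and $L_i^0=L^0(\MM_i)$. Then $L_1+L_2=E$, and
$L_1\cap L_2$ consists of the zero word and the all-one word, which both lie
in $L_1^0\cap L_2^0$. We can therefore define two linear forms on $E$ as
follows: write $x=x_1+x_2$ with $x_i\in L_i$, and let $\chi_i(x)$ be the
parity of the number of edges in $x_i$. The halves of an $\MM_i$-cube are
distinguished by $\chi_i$, and the other form is constant on the cube.

Colour the edges of each matching alternately red and blue along the cycle.
Every edge of one matching touches exactly one red edge of the other. So
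$\chi_1(x)$ is the parity of the number of red edges of $\MM_2$ where $x$ has
odd weight, and similarly for $\chi_2$.

Choose $\ell_2$ so that the red edges of $\MM_2$ are exactly those whose
label has first coordinate $1$. Then $\chi_1$ vanishes on
$S_2=S(\MM_2,\ell_2)$. Choose $\ell_1$ so that the labels of one red edge and
three blue edges of $\MM_1$ add up to zero. A word of weight $4$ with one
coordinate in each of these edges lies in $S_1=S(\MM_1,\ell_1)$ and has
$\chi_2=1$. Hence $\chi_2$ equals $0$ on $Q/2$ of the cubes of $S_1$, and
equals $1$ on the other $Q/2$.

Let $0\le A<Q/2$ and $0\le B\le Q$. Define $C\subseteq S_1$ by taking the
half $\chi_1=0$ in $A+1$ cubes with $\chi_2=0$ and in $A$ cubes with
$\chi_2=1$, and the half $\chi_1=1$ in all other cubes. Define
$C'\subseteq S_2$ by taking the half $\chi_2=0$ in $B$ cubes, and the half
$\chi_2=1$ in the others. Every cube of $S_1$ meets every cube of $S_2$ in
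two complementary words, on which $\chi_1=0$. Therefore
$$|C\cap C'|=2\big((A+1)B+A(Q-B)\big)=2(AQ+B).$$
These are all the even integers from $0$ to $Q^2=2M/N$.
\end{proof}

\end{document}
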